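\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,booktabs,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\ord}{ord}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[The degree of a possible counterexample is at least 125]{A short proof that a possible
counterexample to the plane Jacobian Conjecture has degree at least 125}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guccione, Guccione, Horruitiner and Valqui proved that a counterexample to the plane Jacobian
Conjecture has degree at least $125$, unless its two degrees are $72$ and $108$. We give a short,
self-contained proof that needs no computer and also removes the exception.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field of characteristic zero and set $[P,Q]=P_xQ_y-P_yQ_x$. The plane Jacobian
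Conjecture~\cite{K} asserts that $[P,Q]\in K^\times$ implies $K[P,Q]=K[x,y]$.

Moh~\cite{M} treated the degrees up to $100$. By \cite[Theorem~2.1]{GGHV}, a counterexample of degree
less than $125$ has degrees $72$ and $108$. That proof starts from ten cases found by computer
in~\cite{GGV5}. Five of them are discarded in \cite{GGV3,GGV4,GGV5}. Four more are discarded
in~\cite{GGHV} by different methods: lower side corners~\cite{GGV2}, intersection numbers~\cite{GGV6},
and computer elimination in a system of nine equations. Computer-assisted exclusions of $(72,108)$ were
reported in 2026 (for example~\cite{He}), and Rychlik~\cite{R} excluded this pair by hand, by estimating
a resultant. Nguyen~\cite{N} passes by hand from Moh's bound to degree $107$. We prove the following
statement, which contains \cite[Theorem~2.1]{GGHV}.

\begin{theorem}\label{main}
Every counterexample $(P,Q)$ satisfies $\max\{\deg P,\deg Q\}\ge125$.
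\end{theorem}

The only theorems we assume are those of Newton--Puiseux and L\"uroth.
In Section~\ref{corners} we attach a pair of integers to each corner, and in Section~\ref{list} we use
these pairs to list the small cases by hand. In Section~\ref{reduce} one substitution reduces all the
cases. Those with degree ratio $2:3$ are discarded in Sections~\ref{three} and~\ref{four}, by one and two
Euclidean divisions respectively. Section~\ref{last} treats the remaining corner $(4,12)$.

The tools of Section~\ref{corners} are known, although we prove them here. Discs and their major and minor
branches are due to Moh. Equation~\eqref{ode} appears in~\cite{M} and \cite[Theorem~2.6]{GGV1}, and our
derivation goes back to Joseph~\cite{J}. The residue argument is Makar-Limanov's~\cite{ML}. For the
divisibility conditions see \cite{M,H}, \cite[Section~7]{GGV1} and \cite{GGV2,GGV5}. The enumeration
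closest to ours is the one in~\cite{R}, made for the single pair $(72,108)$. Substitutions like those of
Section~\ref{reduce} are used in \cite{M,GGV1,GGHV}. The expansion of $Q$ in powers of $P^{1/2}$ and
equation~\eqref{phi} come from \cite{GGV3,GGHV}, and the reduction of $(4,12)$ to a differential equation
comes from \cite{GGV1,GGV4}. The main new points are the regularity statement in
Proposition~\ref{reduced} and the identities \eqref{elliptic}, \eqref{unit} and~\eqref{square}. They
replace both the case-by-case determination of the Newton polygons and the elimination.

\section{Corners of a minimal counterexample}\label{corners}

We may assume that $K$ is algebraically closed. Suppose that Theorem~\ref{main} fails. Among the
counterexamples with $\deg P\le\deg Q\le124$ and $[P,Q]=1$, take one with $\deg P+\deg Q$ minimal. Then
$\deg P>1$, so the top homogeneous forms have zero bracket. Moreover $\deg P\nmid\deg Q$, since otherwise
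we could lower $\deg Q$ by subtracting a multiple of a power of $P$. Thus $\deg P:\deg Q=m:n$ with
$2\le m<n$ coprime.

A \emph{disc} is a pair $D=(\eta,\delta)$, where $\delta\le1$ is rational and the \emph{center} $\eta$ is
a finite sum of terms $cx^j$ with $j\in\mathbb Q$ and $\delta<j\le1$. Increasing $\delta$ and truncating
$\eta$ gives the discs \emph{above} $D$. So the discs form a tree with top $D_0=(0,1)$. The \emph{branch}
of $D$ at $c\in K$ consists of the discs $(\eta+cx^\delta,\delta')$ with $\delta'$ slightly less than
$\delta$. For $0\ne T\in K[x,y]$ write
\[
T(x,\eta+zx^\delta)=x^{v(T)}T_D(z)+\text{lower powers of }x .
\]
Along a path, $v(T)$ is a continuous piecewise linear function of $\delta$ with rational break points.
Its slope is $\deg T_D$ just above $D$, and $\ord_cT_D$ on the branch at $c$.

Put $\kappa=1+\delta$ and $w=v(P)/m$, and if $w>0$ put $\nu=\kappa/w$. By the chain rule,
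\begin{equation}\label{bracket}
[P,T]=x^{v(P)+v(T)-\kappa}\bigl(v(P)P_DT_D'-v(T)P_D'T_D\bigr)+\text{lower powers of }x .
\end{equation}
For $w>0$ we call $T$ \emph{tied} at $D$ if the expression in parentheses vanishes. Then $T_D$ is a
constant multiple of $P_D^{v(T)/v(P)}$. Comparing slopes, we see that $v(T)/w$ is constant near $D$.

We call $D$ \emph{regular} if $w>0$ and $\nu<m+n$ on the whole path from $D_0$ to $D$. At a regular disc
the equality $v(Q)=nw$ makes $Q$ tied, so this equality propagates from $D_0$ to all regular discs.
Hence $P_D$ and $Q_D$ are constant multiples of $r^m$ and $r^n$, for a monic $r\in K[z]$. A regular disc
\emph{splits} if $r$ has at least two distinct roots.

Let $l$ be the least common denominator of the exponents of $\eta$. The \emph{label} of a regular disc is
\[
(e,M)=\bigl(\deg r,\ l(\kappa\deg r-w)\bigr),
\]
and its \emph{corner} is $(e-M/l,e)$. The multiples of the corner by $m$ and $n$ are exponents of $P$ and
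$Q$ in the variables $x$ and $y-\eta$. Therefore $M\in\mathbb Z$. The label is constant on a branch. We
call a disc or a branch \emph{major} if $M>0$, that is, if $\nu e>1$, and \emph{minor} otherwise. Since
$d\nu/d\delta=-M/(lw^2)$, the function $\nu$ increases downwards exactly at the major discs. Since $e$
does not increase downwards, everything below a minor disc is minor, and is regular as long as $w>0$.

\begin{proposition}\label{F}
At every regular disc there is $f\in K(z)$ such that
\begin{equation}\label{ode}
f'-\nu f\,r'/r=1 .
\end{equation}
Moreover, with $e'$ running over the multiplicities of the roots of $r$:
\begin{enumerate}
\item If $D$ splits and $\kappa>0$, then $f$ is a polynomial of degree $\nu e$ that vanishes at the roots
of $r$. In particular $D$ is major. No $\nu e'$ equals $1$, some $\nu e'$ exceeds $1$, and some $\nu e'$
is not an integer.
\item If $D$ splits and $\kappa<0$, then some $\nu e'$ is an integer.
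\item If $\kappa=0$, then $r$ is a power of $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both $x$ and $z$ are algebraic over $K[P,Q]$, hence over the leading terms $x^{v(T)}T_D$ of its elements.
So not every $T\in K[P,Q]$ is tied. Take one that is not, of least degree in $Q$. Then $T\notin K[P]$, and
$T_1=[P,T]=\partial T/\partial Q$ is tied. By~\eqref{bracket}, the function $f=v(P)P_DT_D/(T_1)_D$
satisfies~\eqref{ode}.

At a point where $r$ has order $e'\ge0$, equation~\eqref{ode} forces either $\ord f=1$ and $\nu e'\ne1$,
or $\ord f=\nu e'\le0$. At infinity it forces $\deg f=1$ or $\deg f=\nu e>1$. In case~(2) we get
$\deg f=1$. If no $\nu e'$ were an integer, $f$ would be a polynomial with two roots, which is absurd.

In case~(1) we get that $f$ is a polynomial vanishing at all the roots of $r$. So $\sum\nu e'=\deg f$ is
at least the number of these roots, and some $\nu e'$ exceeds $1$. Suppose that every $\nu e'$ is an
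integer. Then $g=f/r^\nu$ is rational and $g'=r^{-\nu}$. Thus $g-g(\infty)$ has a zero of order
$\nu e-1$ at infinity and at most $\nu e-2$ poles, which is impossible.

For~(3), the form $P\,dQ+y\,dx$ is closed, so it equals $dH$ for a polynomial $H$. Each Puiseux root
$y=\alpha(x)$ of $P$ is then the derivative of $H(x,\alpha(x))$, so it has no term in $x^{-1}$.
\end{proof}

Let $\rho$ be the denominator of $l\delta$, and put $t=\rho l\kappa$ and $W=\rho lw$, so that $\nu=t/W$.
Every $T_D$ is a power of $z$ times a polynomial in $z^\rho$. Hence the nonzero roots of $r$ come in
\emph{orbits} of $\rho$ roots of equal multiplicity. The branch at a root of multiplicity $e'$ has label
$(e',M')$, where
\begin{equation}\label{child}
M'=e't-W\ \text{ for a nonzero root},\qquad M'=(e't-W)/\rho\ \text{ for the root }0 .
\end{equation}
If $r$ has a single root, then this root is $0$ or $\rho=1$, so neither $l$ nor the label changes. If $D$
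splits and $\kappa>0$, then the formula for $f$ and~\eqref{ode} give $f\in zK[z^\rho]$. So
$\nu e=1+i\rho$ with $i\ge1$, and
\begin{equation}\label{step}
et=W+\rho M,\qquad M=iW,\qquad W\nmid t,\qquad\gcd(t,\rho)=1,\qquad\rho\le e .
\end{equation}
(For $\rho=1$ we only claim $f\in K[z]$, which has the same consequences.)

\begin{proposition}\label{final}
A major branch with label $(e,M)$ leads to a splitting disc with $\kappa>0$ and the same label, or else
to a disc with $\nu=m+n$. In the second case
\begin{equation}\label{fin}
(m+n)e-1\ \text{ divides }\ mM\ \text{ or }\ nM,
\end{equation}
and in particular $M>e$.
\end{proposition}

\begin{proof}
Follow the unique root of $r$ while there is no splitting. The center changes only when
$l\delta\in\mathbb Z$, and $\nu=(1+M/(lw))/e$ tends to infinity as $w$ decreases to $0$. So we meet a
splitting disc or reach $\nu=m+n$. In the second case $v(Q)=nw$ by continuity, $lw=M/((m+n)e-1)$, and
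$w(mP_DQ_D'-nP_D'Q_D)=1$. Hence $P_D(0)\ne0$ or $Q_D(0)\ne0$, and so $lmw$ or $lnw$ is an integer.
\end{proof}

In the second case we call the branch, and the disc that it reaches, \emph{final}.

\begin{proposition}\label{standard}
After a linear change of variables, the top form of $P$ is a multiple of $(x^ay^b)^m$ with $0<a<b$, and
no disc with $\delta>0$ splits.
\end{proposition}

\begin{proof}
In generic coordinates $\nu e=2$ at $D_0$. By Proposition~\ref{F}(1), the top form has one linear factor,
or two with different multiplicities. So we can arrange $0\le a<b$. The label $(b,b-a)$ is not final, so
it leads to a splitting disc. If $a=0$, this disc has $\delta>0$, since $w=b\delta$.

Suppose that it has $\delta=\sigma/\rho>0$. Then $\nu b=1+i\rho$ and
$\nu a=\kappa-\delta\nu b=1-i\sigma$. Thus $a=0$, $i=\sigma=1$ and $r=z^{b'}(z^\rho-\alpha)^j$ with
$\alpha\ne0$ and $\rho\ge2$. The substitution $x\mapsto x+y^\rho/\alpha$ preserves the weights
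$(\rho,1)$ and removes the terms $y^{mb}$ of $P$ and $y^{nb}$ of $Q$. So it lowers both degrees, against
minimality.
\end{proof}

Interchanging $x$ and $y$ gives a \emph{second tree}, to which Proposition~\ref{F} also applies. The two
trees share the top disc, where $v$ is the total degree. Since $a<b$, the second tree is entirely minor.

\begin{proposition}\label{div}
Let $D$ split with $\kappa>0$, and let $d\ge2$ be the denominator of $\nu_0=\nu(D)$. At every disc
strictly above $D$, and at every regular disc of the second tree, $d$ divides all the multiplicities of
$r$. At these discs, $d$ also divides the corner of any branch with center $0$.
\end{proposition}

\begin{proof}
Let $T_0=T$ be as in the proof of Proposition~\ref{F}. Consider its nonzero derivatives
$T_j=\partial^jT/\partial Q^j$, and let $\theta_j$ be the value of $v(T_j)/w$ at $D$.
By~\eqref{bracket} we have $\theta_j+m-\theta_{j+1}\ge\nu_0$, with equality for $j=0$.

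The equalities $v(T_j)=\theta_jw$ hold just above $D$: for $j\ge1$ because $T_j$ is tied at $D$, and then
for $j=0$ because $\deg f=\nu_0e$. Wherever they all hold and $\nu<\nu_0$, formula~\eqref{bracket} shows
that every $T_j$ is tied, so they also hold nearby. On the path from $D$ to any disc of the statement we
have $\nu<\nu_0$, except at $D$. Hence $\nu_0w=v(P)+v(T_0)-v(T_1)$ on the branches of that disc. The
right side has integer slope, and it has integer constant term if the center is $0$.
\end{proof}

\section{The list of small cases}\label{list}

We first rule out some labels.

\begin{proposition}\label{dead}
No major branch has $M\le\min\{3,e\}$, or $M=4\le e\le12$, or label $(10,6)$. If $(m,n)=(2,3)$, none has
label $(6,10)$.
\end{proposition}

\begin{proof}
None of these labels is final. So each leads to a disc satisfying~\eqref{step}, which has a major branch
$(e',M')$ with $e'<e$. If $\rho=1$, or $i=1$, or the root is $0$, then
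\begin{equation}\label{ratio}
M'/e'\le M/e,\quad\text{and so}\quad M'<M .
\end{equation}
Indeed, for $i=1$ and a nonzero root we have $\rho e'\le e$, so $M'/e'\le t-\rho W/e=M/e$. In the other
two cases $M'/e'=(t-W/e')/\rho<(t-W/e)/\rho=M/e$.

Since $W\ge2$, the condition $M\le3$ forces $i=1$. So the first claim follows by descent.

Let $M=4\le e\le12$. By~\eqref{ratio} we may assume that $W=i=2$, that $\rho\ge2$, and that the root is
nonzero. Then $et=2+4\rho$ and $t\in\{1,3\}$. If $t=3$, then $e<2\rho$ and $(e',M')=(1,1)$. If $t=1$,
then $(e,\rho)=(10,2)$ and $M'=e'-2\le3$. Both are already excluded.

For the last two labels, the solutions of~\eqref{step} are as follows.
\[
\begin{array}{ccl}
\toprule
(e,M)&(W,\rho,t)&\text{label of some major branch}\\
\midrule
(10,6)&(6,4,3)&(6,3)\\
(10,6)&(2,8,5)&(2,1)\\
(6,10)&(10,2,5)&(3,5)\text{ or }(4,5)\\
(6,10)&(2,4,7)&(1,5)\\
\bottomrule
\end{array}
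\]
The first two rows are already excluded. The labels $(3,5)$, $(4,5)$ and $(1,5)$ are not final for
$(m,n)=(2,3)$. They cannot split either, since $\gcd(e,M)=1$ would give $W\mid t$ in~\eqref{step}.
\end{proof}

The disc $(0,0)$ has a major branch, and after translating $y$ it is the branch at $0$. We descend
through the discs $(0,\delta)$ as long as the branch at $0$ is major. Their corners lie in the first
quadrant, so $M\le e$ and no final disc occurs. We stop at a splitting disc $D^*=(0,-\sigma/\rho)$, with
$0<\sigma<\rho$, whose branch at $0$ is minor. The leading term of $P$ at $D^*$ is a multiple of $R^m$,
where
\[
R=x^{b'+c}y^{b'}\,\bar r(x^\sigma y^\rho),\qquad\bar r(0)\ne0,\qquad\deg\bar r=j,\qquad c\ge1 .
\]

\begin{proposition}\label{cases}
After scaling $x$, one of the following holds. The last column defines an integer $k$.
\[
\begin{array}{lllc}
\toprule
(a,b)&(m,n)&R&k\\
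\midrule
(4,12)&(3,4),\ (5,7)&x(xy^4-1)^3&3\\
(7,21)&(2,3)&x\,\bar r(x^2y^7)&3\\
(9,24),\ (9,27)&(2,3)&x(xy^3-1)^8&3\\
(5,20)&(2,3)&x\,\bar r(xy^5),\ \bar r\text{ a quartic that is not a fourth power}&4\\
(8,28),\ (8,32)&(2,3)&x(xy^4-1)^7&4\\
\bottomrule
\end{array}
\]
\end{proposition}

\begin{proof}
At $D^*$ we have $t=\rho-\sigma$, $W=\rho c+tb'$ and $tj=c+iW$. Its corner is
\[
A=(b'+c,b')+j(\sigma,\rho)=\frac Wt(1+i\sigma,\,1+i\rho).
\]
The sum $|A|$ of the coordinates of $A$ satisfies $|A|\le a+b\le124/n$, so $|A|\le41$. The major branches
of $D^*$ have labels $(e,et-W)$ with $e\le j$.

If $i=1$, then $\bar r$ has a single root, and the label is $(j,c)$ with $c<j$. From
$|A|\ge c(t+1)(t+4)/t\ge9c$ and $|A|\ge c+3j$ we get $c\le4$, and $j\le12$ if $c=4$. This contradicts
Proposition~\ref{dead}. So $i\ge2$.

Next we list the numerical solutions with $t\ge2$. Put $g=\gcd(t,W)=\gcd(t,c)$. Then $u=g(1+i\sigma)/t$
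is an integer, and
\[
\rho(2u+ig)\le(W/g)(2u+ig)=|A|\le41 .
\]
\begin{itemize}
\item If $g=\sigma=1$, then $i=tu-1$ and $(t+1)((t+2)u-1)\le41$. So $(t,u)$ is $(2,2)$, $(2,3)$, $(3,1)$,
$(3,2)$, $(4,1)$ or $(5,1)$.
\item If $g=1$ and $\sigma\ge2$, then $\rho\ge5$. For $u=1$ we get $i=2$ and $\sigma\in\{2,3\}$. For
$u\ge2$ we get $\{u,i\}=\{2,3\}$ and $\rho=5$, against $tu=1+i\sigma$.
\item If $g\ge2$, then $\rho\le6$. For $t=g$ we have $u=1+i\sigma$, and only $(\rho,\sigma,i)=(3,1,2)$
fits. For $t>g$ we have $(t,g,\rho)=(4,2,5)$, so $i\ge3$ and $|A|\ge50$.
\end{itemize}
This gives the first four columns of the following table.
\[
\begin{array}{lllll}
\toprule
(\rho,\sigma,i)&W&j&A/W&\text{final labels for }(2,3)\\
\midrule
(3,1,2)&6,\ 8&7,\ 9&(3/2,7/2)&\\
(3,1,3)&3,\ 5&5,\ 8&(2,5)&\\
(3,1,5)&3&8&(3,8)&(8,13)\\
(4,1,2)&4,\ 7,\ 8,\ 10&3,\ 5,\ 6,\ 7&(1,3)&(5,8),\text{ for }W=7\\
(4,1,5)&4&7&(2,7)&(7,17)\\
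(5,1,3)&5&4&(1,4)&(2,3),\ (3,7)\\
(6,1,4)&6&5&(1,5)&\\
(7,2,2)&7&3&(1,3)&(2,3)\\
(10,3,2)&10&3&(1,3)&\\
\bottomrule
\end{array}
\]

Suppose that a major branch $(e,et-W)$ of $D^*$ leads to another splitting. By Proposition~\ref{div},
some $d\ge2$ divides $b'$, $c$, $j$ and $e$. Dividing by $d$ gives a numerical solution with the same
$(\rho,\sigma,i)$ and with $|A|/d\le20$. If $t\ge2$, the table gives $d=2$ and $A=(8,24)$. Then
$(m,n)=(2,3)$ and the label is $(4,4)$ or $(6,10)$. If $t=1$, then $(W/d)(2+i(2\rho-1))\le20$ and
$W/d\ge\rho$ give $\rho=i=d=2$, $W=4$ and $j=10$. Then the label is $(6,2)$, $(8,4)$ or $(10,6)$.
Proposition~\ref{dead} excludes all five labels.

So every major branch of $D^*$ is final. In particular $et-W>e$, so $t\ge2$ and the table applies. For
$(m,n)=(2,3)$ and $e=2,\dots,9$, condition~\eqref{fin} says that $M$ is a multiple of
\[
3,\quad7,\quad19,\quad8\text{ or }12,\quad29,\quad17,\quad13,\quad22,
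\]
respectively. This gives the last column. For $n\ge4$ we have $|A|\le31$, and the labels with $M>e$ are
\[
(2,3),\ (3,5),\ (3,7),\ (3,8),\ (4,5),\ (4,11),\ (5,7),\ (5,8),\ (7,8).
\]
For $(m,n)=(3,4)$ only $(3,5)$ satisfies~\eqref{fin}, and it belongs to $A=(4,12)$. For $n\ge5$ we have
$A=(6,15)$ with $n=5$, or $A=(4,12)$ with $n\le7$. In the first case the labels $(4,5)$ and $(5,7)$
fail~\eqref{fin}. In the second, \eqref{fin} means $3m=2n+1$, so $(m,n)=(5,7)$.

In the entry with label $(5,8)$, the branch of $D^*$ at $0$ has corner $(2,1)$. It cannot split, and by
Proposition~\ref{F}(3) its center stays $0$ down to $\delta=-2$, where $v(P)=v(Q)=0$. Then $P(x,0)$ and
$Q(x,0)$ are constant, against $[P,Q]=1$.

Five values of $A$ remain. All have $(b',c)=(0,1)$, and $\nu(D^*)$ has denominator $\rho$. Their labels
give $R$ as stated. By Proposition~\ref{div}, the corners between $A$ and $(a,b)$ lie in
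$\rho\mathbb Z^2$. A non-vertical edge between them has slope greater than $\rho/\sigma\ge3$, so it adds
at least $5\rho$ to the sum of the coordinates. This violates $a+b\le124/n$. Hence either $(a,b)=A$, or
the disc $(0,0)$ splits and $(a,b)$ lies vertically above $A$. At that disc $\nu=1/a$, and all the
multiplicities are divisible by $\rho$. So Proposition~\ref{F}(1) gives $a\mid b$ and $a\ne\rho$. This
leaves $(9,27)$ and $(8,32)$.
\end{proof}

\section{Reducing the degree in one variable}\label{reduce}

From now on we multiply $P$ and $Q$ freely by nonzero constants.

\begin{proposition}\label{subst}
There is a nonconstant $\eta\in K[X]$, of degree less than $k$ and without linear term, such that the
substitution
\[
x=YX^k+\eta(X),\qquad y=1/X
\]
takes $P$ and $Q$ into $K[X,Y]$. Their bracket in $X,Y$ lies in $K^\times X^{k-2}$.
\end{proposition}

\begin{proof}
We work in the second tree, where $x=\eta+zy^{-s}$ with $s=-\delta$. Since $v$ does not increase
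downwards, it suffices to reach $w=0$ at some $s\le k$, with a center that is a polynomial in $1/y$. By
Proposition~\ref{F}(1) and~(3), nothing splits for $s\le1$, and in this range the center acquires at most
a constant term.

Take $d$ as in Proposition~\ref{div}, using the disc $(0,0)$ for $(9,27)$ and $(8,32)$, and $D^*$
otherwise. Then $(a,b)/d$ is $(1,k)$, $(2,7)$ or $(3,8)$. Write $r=r_0^d$ and $w=dw_0$. In the first case
nothing splits and $w_0=k-s$, so we are done. In the other two cases we are also done if nothing splits,
because $7/2\le4$ and $8/3\le3$.

At the first splitting the denominator of $s$ is at most $\deg r_0\le3$, and if $s\notin\mathbb Z$ all
the roots of $r_0$ are simple. By Proposition~\ref{F}(2), the product of $(s-1)/w_0$ with some
multiplicity of $r_0$ is an integer.

For $(2,7)$ we have $w_0=7-2s$. At $s=\frac32,2,\frac52,3$ the quotient $(s-1)/w_0$ is
$\frac18,\frac13,\frac34,2$. So $s=3$, and either root leads to $w=0$ at $s=4$.

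For $(3,8)$ we have $w_0=8-3s$. At $s=\frac43,\frac32,\frac53,2,\frac73,\frac52$ the quotient is
$\frac1{12},\frac17,\frac29,\frac12,\frac43,3$. If $s=\frac52$, then $0$ is a simple root, and it leads to
$w=0$ at $s=3$. Otherwise $s=2$ and there is a double root, on whose branch $w_0=6-2s$. This branch could
only split at $s=\frac52$, where the quotient is $\frac32$. So it does not split, and $w=0$ at $s=3$.

Finally, if $\eta$ were constant, then $P(\eta,y)$ and $Q(\eta,y)$ would lie in $K[y]\cap K[1/y]=K$, which
is impossible.
\end{proof}

\begin{proposition}[Cases with $(m,n)=(2,3)$]\label{reduced}
The leading terms of $P$ and $Q$ in $X$ are $C^2X^{2k}$ and $C^3X^{3k}$, where
\[
C=\begin{cases}Y&\text{for $(7,21)$ and $(5,20)$},\\ Y(Y-1)^8&\text{for $(9,24)$ and $(9,27)$},\\
Y(Y-1)^7&\text{for $(8,28)$ and $(8,32)$}.\end{cases}
\]
Let $\mathcal O=K[Y]$ if $C=Y$, and $\mathcal O=K[Y,(Y-1)^{-1}]$ otherwise. Then:
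\begin{enumerate}
\item In $S=P^{1/2}=CX^k+\cdots\in K(Y)((X^{-1}))$, the coefficient of $X^j$ lies in $\mathcal O$ for
every $j>-k$.
\item For $(5,20)$, the top homogeneous form of $P$ is a multiple of $\bigl(YX^4\bar r(Y/X)\bigr)^2$.
\item For $(8,28)$ and $(8,32)$, every monomial $X^i(Y-1)^j$ of $P$ satisfies $2i-j\le2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\hat Y=xy^k=Y+\eta/X^k$, so that $x^iy^j=\hat Y^iX^{ki-j}$. The leading terms in $X$ are read from
the disc $(0,-1/k)$ of the first tree. This disc is $D^*$, or it lies below $D^*$ and has corner $(1,0)$.
This gives $C$. For $k=4$ the total degree of $\hat Y^iX^{ki-j}$ is $5i-j$, which gives~(2).

Since $P$ is a polynomial in $y$, we have $P=\sum p_j(\hat Y)X^j$ with $\ord_0p_j\ge j/k$, and equality
holds for $j=2k$. By the binomial series, $S=\sum s_j(\hat Y)X^j$ with $s_j\in K[\hat Y,1/C(\hat Y)]$ and
$\ord_0s_j\ge j/k$. Orders are integers, so $s_j$ has no pole at $0$ when $j>-k$. Expanding
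$s_j(Y+\eta/X^k)$ by Taylor's formula proves~(1).

In case~(3), the final disc of the label $(7,17)$ has $w=1/8$ and $\delta=-3/8$. So it is given by
$y=x^{-1/4}+zx^{-3/8}$. There $X$ and $Y-1$ have the algebraically independent leading terms $x^{1/4}$
and $4zx^{-1/8}$, and $v(P)=1/4$.
\end{proof}

\begin{proposition}[Case $(4,12)$]\label{cubic}
After a birational change of variables, $P$ and $Q$ lie in $K[Z,V]$ and satisfy
\begin{gather*}
P=VZ^2-2\zeta(V)Z+p_0(V),\qquad Q=VZ^3+\text{lower powers of }Z,\\
P_VQ_Z-P_ZQ_V=VZ^4+2\mu Z^3+\mu_2Z^2+\mu_1Z+1,
\end{gather*}
where $\mu,\mu_1,\mu_2\in K$, $\mu_2\ne0$, $2\mu=-\mu_1\mu_2$, $\zeta(0)=-\mu$ and $\deg\zeta\le3$.
\end{proposition}

\begin{proof}
Write $\eta=c_0-\mu_2X^2$ with $\mu_2\ne0$, so that $Y=\mu_2y+(x-c_0)y^3$. We have $(m,n)=(2N+1,3N+1)$
with $N\in\{1,2\}$. The final disc of the label $(3,5)$ has $w=1/(4n)$, so it is given by
\[
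y=x^{-1/4}-\tfrac14\mu_1x^{-1/2}+zx^{-1/2-N/(4n)}
\]
for some $\mu_1\in K$. There $X$ and $u=X-Y-\mu_1$ have leading terms $x^{1/4}$ and $-4zx^{-N/(4n)}$. So,
if $X$ and $u$ are given the weights $n$ and $-N$, then $P,Q\in K[X,u]$ have weights $m$ and $n$.

Put $\mu=-\mu_1\mu_2/2$ and $Z=1/u$, and define $V$ by $Y=\mu_2Z+2\mu Z^2+VZ^3$. Then
$P,Q\in K[Z^{\pm1},V]$. Along the line $y=0$ we have $y=Z-\mu_1Z^2+O(Z^3)$, so $V$ is regular there and
restricts to $x$ plus a constant. Since $P$ and $Q$ are regular along this line, they lie in $K[Z,V]$.
Their bracket is a nonzero multiple of
\[
XZ=1+\mu_1Z+\mu_2Z^2+2\mu Z^3+VZ^4 .
\]

The monomial $X^iu^j$ has leading term $V^iZ^{3i-j}$ in $Z$, and weight $i+N(3i-j)$. Hence $\deg_ZP\le2$
and $\deg_ZQ\le3$, and only $Xu$ and $X$, respectively, can attain these bounds. Both occur, since the
bracket contains $VZ^4$. We scale their coefficients to $1$.

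The elements $V=Xu^3-u^4-\mu_1u^3-\mu_2u^2-2\mu u$ and $Z$ have weights $1$ and $N$, with independent
leading forms. So $\deg\zeta\le m-N\le3$. Finally, the coefficient of $u^{-1}$ in $P$ is
$-2\mu-2\zeta(0)$, and it must vanish.
\end{proof}

The trees are not needed any more, and we reuse the letters attached to them.

\section{A polynomial equation for $(7,21)$, $(9,24)$ and $(9,27)$}\label{three}

We begin with a computation valid in all the cases of Proposition~\ref{reduced}. Consider a series
$G=g(Y)X^i+\cdots$ with $g\ne0$ and $[P,G]=[P,Q]$. The coefficient of $X^{2k+i-1}$ in $[P,G]$ is
$2C(kCg'-iC'g)$, so $i\ge-k-1$. If $i>-k-1$, then $g$ is a constant multiple of $C^{i/k}$. Since $C$ has a
simple root, $k\mid i$, and we can lower $i$ by subtracting a multiple of $S^{i/k}$. Starting from $G=Q$
we obtain
\[
Q=S^3+\alpha_2S^2+\alpha_1S+\alpha_0+\lambda S^{-1}+gX^{-k-1}+O(X^{-k-2}),\qquad\alpha_i,\lambda\in K .
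\]
Replacing $Q$ by $Q-\alpha_2P-\alpha_0$ and $P$ by $P+\frac23\alpha_1$, we may assume that all $\alpha_i$
vanish. This does not affect Proposition~\ref{reduced}. The coefficient of $X^{k-2}$ in the bracket shows
that $\varphi=2Cg$ satisfies
\begin{equation}\label{phi}
kC\varphi'+C'\varphi\in K^\times .
\end{equation}

Let $h=\sum h_jX^j$ be the polynomial part of $S$. Define $r,s,t\in K(Y)[X]$ by
\[
P=h^2+2r,\qquad r^2=hs+t,\qquad\deg r,\ \deg t<k .
\]
Then $S^3=h^3+3hr+\frac32r^2/h-\frac12r^3/h^3+O(X^{-k-2})$. Separating the polynomial part of the
expansion of $Q$ from the rest gives $Q=h^3+3hr+\frac32s$ and
\begin{equation}\label{key}
r^3/h^2=3t+2\lambda+\varphi X^{-1}+O(X^{-2}).
\end{equation}
Write $r/h=eX^{-1}+e_2X^{-2}+e_3X^{-3}+\cdots$, and note that $S-h=r/h+O(X^{-k-2})$. By
Proposition~\ref{reduced}(1), the ring $\mathcal O$ contains $e,e_2,\dots,e_{k-1}$ and the coefficients of
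$h$. Hence it contains those of $r$ and, by the formula for $Q$, those of $s$. From $r^3/h^2=h(r/h)^3$ we
get
\begin{equation}\label{phie}
\varphi=\begin{cases}e^2(3Ce_2+h_2e)&\text{if }k=3,\\
e\bigl(3Ce_2^2+e(3Ce_3+3h_3e_2+h_2e)\bigr)&\text{if }k=4.\end{cases}
\end{equation}
Thus $\varphi\in e\mathcal O$. By~\eqref{phi}, $\varphi(0)\ne0$ and $\varphi$ has no multiple zero. In
particular $e(0)\ne0$.

\begin{theorem}\label{thm3}
The cases $(7,21)$, $(9,24)$ and $(9,27)$ do not occur.
\end{theorem}

\begin{proof}
Here $k=3$, so $\deg r=2$ and $\deg s=1$. By~\eqref{key} we have $3t+2\lambda=Ce^3$, so $t$ does not
depend on $X$. Evaluating $r^2=hs+t$ at the root of $s$ gives $t=B^2$ with $B\in K(Y)$. Hence
\begin{equation}\label{elliptic}
Ce^3=3B^2+2\lambda .
\end{equation}
The left side has a simple zero at $Y=0$, so $\lambda\ne0$. Then $(C^{1/3}e,B)$ is a nonconstant point of
an elliptic curve, with coordinates in $K(Y,C^{1/3})$. But this field is generated over $K$ by $Y^{1/3}$
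or by $(Y/(Y-1))^{1/3}$. This contradicts L\"uroth's theorem.
\end{proof}

\section{Polynomial equations for $(5,20)$, $(8,28)$ and $(8,32)$}\label{four}

\begin{theorem}\label{thm4}
The cases $(5,20)$, $(8,28)$ and $(8,32)$ do not occur.
\end{theorem}

Now $k=4$, so $\deg r=3$, $\deg s=2$ and, by~\eqref{key}, $\deg t=1$. We divide once more, writing
$r=s\ell+v$ with $\deg v\le1$. Then $v^2-t=\gamma s$, where
\begin{equation}\label{gamma}
\gamma=h-s\ell^2-2\ell v .
\end{equation}
Comparing degrees gives $\gamma\in K(Y)$. We use the linear polynomial $\ell$ as a variable, and write
$s=s_2\ell^2+s_1\ell+s_0$ and $v=v_1\ell+v_0$. Put $\Delta=e_2^2-ee_3\in\mathcal O$.

\begin{proposition}
The element $\Delta$ is a unit of $\mathcal O$. With $B=v_0-e^4/(3\Delta)$ we have
\begin{align}
e^8&=3\Delta\,(2e^4v_0-\Delta s_1),\label{unit}\\
B^2+\frac{2\lambda}3&=\frac{C\Delta^2}{e^4}\Bigl(\frac\varphi e+C\Delta\Bigr).\label{square}
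\end{align}
\end{proposition}

\begin{proof}
We have $h/r=\ell+v/s+O(X^{-4})$, and also $h/r=X/e-e_2/e^2+\Delta/(e^3X)+O(X^{-2})$. Together with the
leading terms of $r^2=hs+t$ and $v^2-t=\gamma s$, this gives
\begin{equation}\label{coeffs}
e\ell=X-e_2/e,\qquad s_2=Ce^4,\qquad v_1=C\Delta,\qquad\gamma=v_1^2/s_2=C\Delta^2/e^4 .
\end{equation}
Moreover $r^3/h^2=(s\ell+v)(h/r)^{-2}=s/\ell-v/\ell^2+O(X^{-3})$. So~\eqref{key} says that
\[
3t+2\lambda=s_2\ell+s_1\qquad\text{and}\qquad s_0=\varphi/e+v_1 .
\]
The two remaining coefficients of $v^2-t=\gamma s$ are therefore
\[
2v_1v_0-s_2/3=\gamma s_1\qquad\text{and}\qquad v_0^2-(s_1-2\lambda)/3=\gamma s_0 .
\]
The first is~\eqref{unit}, and it shows that $\Delta\ne0$. Eliminating $s_1$ from the second
gives~\eqref{square}.

Consider a maximal ideal of $\mathcal O$. If $e$ does not vanish there, then $v_0$ and $s_1$ have no pole
there, and $\Delta$ does not vanish by~\eqref{unit}. If $e$ vanishes there, then $e_2$ does not,
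by~\eqref{phie}, because $\varphi$ has no multiple zero. So again $\Delta$ does not vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
\emph{Case $(5,20)$.} Here $C=Y$ and $\mathcal O=K[Y]$. By~\eqref{phi} the polynomial $\varphi$ is
constant. So $e$ and $\Delta$ are nonzero constants, and by~\eqref{square} $B$ is a polynomial of degree
$1$. By the formulas above, $\gamma$ and all the $s_j$ and $v_j$ are polynomials of degree at most $1$ in
$Y$. So~\eqref{gamma} gives
\[
h=Y(X-e_2/e)^4+\sum_{j\le3}c_j(Y)\,(X-e_2/e)^j,\qquad\deg c_j\le1 .
\]
On the other hand, by Proposition~\ref{reduced}(2) and the binomial series, $h$ has total degree $5$, and
its top form is a multiple of $YX^4\bar r(Y/X)$. The coefficient of $X^3$ now shows that $\deg e_2\le1$.
So the top form of $h$ is $Y(X-\alpha Y)^4$ for some $\alpha\in K$. This is impossible, since $\bar r$ is
not a fourth power.

\emph{Cases $(8,28)$ and $(8,32)$.} Put $\eps=Y-1$, so that $C=Y\eps^7$. Since $C^{1/4}\notin K(Y)$,
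condition~\eqref{phi} determines $\varphi$ up to a constant factor. Substitution shows that $\varphi$ is
a multiple of $F/\eps^6$, where
\[
F=Y^4-\tfrac{17}4Y^3+\tfrac{221}{32}Y^2-\tfrac{663}{128}Y+\tfrac{3315}{2048};
\]
indeed $4Y\eps F'-(16Y+1)F$ is a nonzero constant. In particular $F(1)\ne0$.

We compute orders at $\eps=0$. By Proposition~\ref{reduced}(3), $\eps^2P$ is a polynomial in $\eps$ and
$\xi=\eps^2X$, and its leading coefficient in $\xi$ is $Y^2$. So, in the variable $\xi$, the coefficients
of $\eps S$, $\eps h$, $\eps^2r$ and $\eps^3s$ have no pole at $\eps=0$. Thus
\[
\ord h_j\ge2j-1,\quad\ord e\ge-3,\quad\ord e_2\ge-5,\quad\ord e_3\ge-7,\quad\ord\Delta\ge-10 .
\]
By~\eqref{phie}, $\ord(\varphi/e)\ge-3$. As $\ord\varphi=-6$, we get $\ord e=-3$. Then $\ell/\eps$ is
linear in $\xi$, with coefficients regular at $\eps=0$ and leading coefficient of order $0$. Hence
$\ord v_0\ge-2$ and $\ord s_1\ge-4$, and~\eqref{unit} forces $\ord\Delta=-10$.

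So, up to constant factors, $\Delta=\eps^{-10}$ and $e=A/\eps^3$, where $A$ is a monic divisor of $F$.
Multiplying~\eqref{square} by $(A\eps)^4$ gives
\begin{equation}\label{pell}
\tilde B^2+\tfrac23\lambda(A\eps)^4=Y\,(c_1F/A+c_2Y),\qquad c_1,c_2\in K^\times,
\end{equation}
where $\tilde B=B(A\eps)^2$ is necessarily a polynomial. The right side has a simple zero at $0$, so
$\lambda\ne0$. If $A=1$, the right side has degree $5$, while the degree of the left side is even or at
most $4$. So $\deg A\ge1$, and the right side has degree at most $4$.

The left side is a product of two factors whose difference is a nonzero multiple of $(A\eps)^2$. Hence
$A=Y-\alpha$, one factor is constant, and the left side is a linear combination of $1$ and $(A\eps)^2$.
The coefficients of $Y^4$ and $Y^3$ in~\eqref{pell} now give $-2(1+\alpha)=\alpha-\frac{17}4$, that is,
$\alpha=\frac34$. But $F\equiv Y^4\pmod{17}$, so $F(\frac34)\ne0$.
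\end{proof}

\section{A system of polynomial equations for $(4,12)$}\label{last}

\begin{theorem}\label{thm16}
No pair $P,Q$ has the properties listed in Proposition~\ref{cubic}.
\end{theorem}

\begin{proof}
Put $U=Z-\zeta/V$. Then $P=VU^2+p$ and $Q=VU^3+q_2U^2+q_1U+q_0$, where $p=p_0-\zeta^2/V$ and
$q_j\in K[V^{\pm1}]$. The coefficients of $U^3$, $U^2$ and $U^0$ in the bracket give
\begin{align*}
2q_2-2Vq_2'&=4\zeta+2\mu,\\
3Vp'+q_1-2Vq_1'&=6\zeta(\zeta+\mu)/V+\mu_2,\\
p'q_1&=\zeta^3(\zeta+2\mu)/V^3+\mu_2\zeta^2/V^2+\mu_1\zeta/V+1 .
\end{align*}
By the first equation $\zeta$ has no linear term, so $\zeta=V^2g-\mu$ with $\deg g\le1$. Define
$a=\sum a_iV^i\in K[V]$ and $b=\sum b_iV^i\in K[V^{\pm1}]$ by
\[
p'=\zeta^2/V^2+a,\qquad q_1=\zeta(\zeta+2\mu)/V+\mu_2+Vb .
\]
The second equation becomes
\begin{equation}\label{linear}
3a=b+2Vb'+4V^2g\,(2g+Vg').
\end{equation}
So $b$ is a polynomial, $b_0=3a_0$ and $b_1=a_1$. The third equation becomes
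\[
\zeta^2b+(V^4g^2-\mu^2+\mu_2V)\,a+V^2ab=\mu_1\zeta+V .
\]
Its coefficient of $V$ gives $\mu_2a_0=1$, whence $\mu_1=-2\mu a_0$. Its terms of degree at least $2$
give
\begin{equation}\label{quadratic}
ab+V^2g^2(a+b)-2\mu g\,(b-a_0)+\sum_{i\ge0}\bigl(\mu^2(b_{i+2}-a_{i+2})+\mu_2a_{i+1}\bigr)V^i=0 .
\end{equation}
Let $E_i$ be the coefficient of $V^i$ on the left. We show that \eqref{linear} and~\eqref{quadratic} have
no solution with $a_0\mu_2\ne0$.

If $g=0$, or if $a$ or $b$ has degree greater than $2\deg(Vg)$, then $\deg a=\deg b$ by~\eqref{linear},
and the leading term of $ab$ cannot cancel. So $g\ne0$ and $\deg a,\deg b\le2\deg(Vg)$. For
$\theta\in K^\times$, the two equations are preserved when $(g,a,b,\mu,\mu_2)$ is replaced by
\[
(\theta g,\theta^2a,\theta^2b,\theta\mu,\theta^2\mu_2)\qquad\text{or by}\qquad
\bigl(\theta g(\theta V),a(\theta V),b(\theta V),\mu/\theta,\mu_2/\theta\bigr).
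\]
So we may assume that $g$ is $1$, $V$ or $V+5$.

Let $g=1$. Then $3a_2=5b_2+8$ and $E_4=a_2b_2+a_2+b_2=0$. These imply $a_2\ne0$ and $a_2+b_2+2\ne0$. So
$E_3=a_1(a_2+b_2+2)$ gives $a_1=0$, and then $E_1=\mu_2a_2\ne0$, a contradiction.

Let $\deg g=1$. Then $a_4=3b_4+4$ and $E_8=a_4b_4+a_4+b_4=0$, so $(a_4,b_4)$ is $(-2,-2)$ or
$(2,-\frac23)$. Using~\eqref{linear}, the equations $E_7,\dots,E_3$ determine $b_3,b_2,a_1,a_0,\mu_2$ one
after the other. Each is linear in its new unknown, with coefficients
\[
-\tfrac{10}3,\ -\tfrac83,\ -2,\ -4,\ -2\qquad\text{or}\qquad
\tfrac{34}9,\ \tfrac{32}9,\ \tfrac{10}3,\ \tfrac{28}3,\ 2,
\]
respectively. For $g=V$ they give $b_3=b_2=a_0=0$, which is excluded. For $g=V+5$ they give polynomials in
$\mu$ of degree at most $1$, with rational coefficients whose denominators are prime to $11$. We record
the first solution exactly and the second modulo $11$.
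\[
\begin{array}{ccccccc}
\toprule
(a_4,a_3,a_2)&(b_4,b_3,b_2)&a_1&a_0&\mu_2&E_2&E_1\\
\midrule
-(2,18,40)&-(2,22,64)&2\mu-4&6\mu+10&12\mu-72&472-88\mu&2720-496\mu\\
(2,4,4)&(3,0,2)&4\mu-2&0&1&9\mu^2+\mu+8&4-2\mu\\
\bottomrule
\end{array}
\]
In the first row $E_2$ and $E_1$ have no common root. In the second, $E_2$ is a quadratic polynomial in
$\mu$ whose leading coefficient is a unit at $11$. So a common root of $E_2$ and $E_1$ would give a common
root of their reductions. But the reduction of $E_1$ vanishes only at $\mu=2$, where
$E_2\equiv2\pmod{11}$.
\end{proof}

Theorems \ref{thm3}, \ref{thm4} and~\ref{thm16} discard every case of Proposition~\ref{cases}. This proves
Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{GGV5} J. A. Guccione, J. J. Guccione, R. Horruitiner and C. Valqui, \emph{Some algorithms related
to the Jacobian Conjecture}, arXiv:1708.07936.

\bibitem{GGV6} J. A. Guccione, J. J. Guccione, R. Horruitiner and C. Valqui, \emph{The Jacobian
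Conjecture: Approximate roots and intersection numbers}, arXiv:1708.09367.

\bibitem{GGHV} J. A. Guccione, J. J. Guccione, R. Horruitiner and C. Valqui, \emph{Increasing the degree
of a possible counterexample to the Jacobian Conjecture from 100 to 108}, arXiv:2204.14178.

\bibitem{GGV4} J. A. Guccione, J. J. Guccione and C. Valqui, \emph{A differential equation for polynomials
related to the Jacobian conjecture}, Pro Mathematica 27 (2013); arXiv:1310.8249.

\bibitem{GGV1} J. A. Guccione, J. J. Guccione and C. Valqui, \emph{On the shape of possible
counterexamples to the Jacobian Conjecture}, J. Algebra 471 (2017), 13--74; arXiv:1401.1784.

\bibitem{GGV3} J. A. Guccione, J. J. Guccione and C. Valqui, \emph{A system of polynomial equations
related to the Jacobian Conjecture}, arXiv:1406.0886.

\bibitem{GGV2} J. A. Guccione, J. J. Guccione and C. Valqui, \emph{The two-dimensional Jacobian conjecture
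and the lower side of the Newton polygon}, preprint (2016).

\bibitem{H} R. Heitmann, \emph{On the Jacobian conjecture}, J. Pure Appl. Algebra 64 (1990), 35--72.

\bibitem{He} Helali, \emph{Exact computer-assisted exclusion of the $(72,108)$ frontier in the
two-dimensional Jacobian problem}, Zenodo 21479814 (2026), as cited in~\cite{R}.

\bibitem{J} A. Joseph, \emph{The Weyl algebra---semisimple and nilpotent elements}, Amer. J. Math. 97
(1975), 597--615.

\bibitem{K} O.-H. Keller, \emph{Ganze Cremona-Transformationen}, Monatsh. Math. Phys. 47 (1939), 299--306.

\bibitem{ML} L. Makar-Limanov, \emph{On the Newton polygon of a Jacobian mate}, in: Automorphisms in
Birational and Affine Geometry, Springer, 2014.

\bibitem{M} T. T. Moh, \emph{On the Jacobian conjecture and the configurations of roots}, J. Reine Angew.
Math. 340 (1983), 140--212.

\bibitem{N} T. Nguyen, \emph{From degree 104 to degree 107 in the two-dimensional complex Jacobian
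conjecture}, arXiv:2612.42914.

\bibitem{R} M. Rychlik, \emph{Two Laurent polynomial obstructions at degrees $(72,108)$},
arXiv:2612.35861.

\end{thebibliography}

\end{document}
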